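\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\BB{{\mathbb B}}
\def\DD{{\mathcal D}}
\def\NN{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\ac{{\mathrm{ac}}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\ep{{\varepsilon}}

\title[A short proof of the $L^p$ bounds for wave operators]{A short proof of the $L^p$ bounds for wave operators of fourth order Schr\"odinger operators with zero resonances on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=\Delta^2+V$ on $\R^3$ have no positive eigenvalues. For each type of singularity at zero energy, Mizutani, Wan and Yao determined the exponents $1<p<\infty$ for which the wave operators $W_\pm(H,\Delta^2)$ are bounded on $L^p(\R^3)$.

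This paper gives a short proof of their theorem which treats all types together and computes no coefficient in the expansion of the perturbed resolvent. The boundedness comes from the spectral theorem on one complex ray, combined with the fact that the order of a pole does not depend on the direction of approach. The unboundedness, including the endpoint $p=3$, comes from Sobolev's inequality applied to a truncated zero energy solution. The proof needs $|V(x)|\lesssim\<x\>^{-\mu}$ with $\mu>13$ in every case, where the original theorem requires $\mu>13$, $21$ or $25$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Let $V$ be a real function on $\R^3$ with $|V(x)|\lesssim\<x\>^{-\mu}$, where $\<x\>=(1+|x|^2)^{1/2}$, and let
$$H=\Delta^2+V$$
be the self-adjoint operator with domain $H^4(\R^3)$. For $\mu>1$, the theory of Agmon \cite{Agmon} and Kuroda \cite{Kuroda} shows that $H$ has no singular continuous spectrum, and that the {\it wave operators}
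$$W_\pm=W_\pm(H,\Delta^2)=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-it\Delta^2}$$
are isometries of $L^2(\R^3)$ satisfying
\begin{equation}\label{intertwining}
W_\pm W_\pm^*=P_{\ac}(H),\qquad \Delta^2W_\pm^*u=W_\pm^*Hu\quad(u\in H^4).
\end{equation}
Through these identities, $L^p$ bounds for $W_\pm$ carry estimates for functions of $\Delta^2$ over to functions of $H$.

Which $L^p$ bounds hold depends on the solutions of $H\phi=0$. Goldberg and Green \cite{GG} obtained the range $1<p<\infty$ when zero is a regular point. Mizutani, Wan and Yao \cite{MWY} settled all the other cases. Their proof expands the resolvent at zero by repeated use of the Jensen--Nenciu inversion lemma \cite{JN}, once for each type of resonance, and estimates the resulting terms one at a time. For the negative results, they compute the most singular coefficients and exclude cancellations among them. Our purpose is to prove the same theorem without these computations.

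\subsection{The main results and zero resonances}
Put $L^2_t=\<x\>^{-t}L^2(\R^3)$ and $Z_\sigma=\bigcap_{t>\sigma}L^2_{-t}$. We use the classification of \cite{EGT,MWY}, in which $H\phi=0$ is understood in the sense of distributions.

\begin{definition}\label{def-resonance}
Let $\NN=\{\phi\in Z_{1/2}: H\phi=0\}$. We call zero
\begin{itemize}
\item[(i)] a {\it first kind resonance} if $\NN=\{0\}$ but $H\phi=0$ has a nonzero solution in $Z_{3/2}$;
\item[(ii)] a {\it second kind resonance} if $\NN\ne\{0\}$ and $\NN\cap L^2=\{0\}$;
\item[(iii)] a {\it third kind resonance} if $\NN\cap L^2\neq\{0\}$, that is, if it is an eigenvalue;
\item[(iv)] a {\it regular point} otherwise.
\end{itemize}
We say that $H$ has a {\it $p$-wave resonance} if $\NN\not\subset L^2$.
\end{definition}

We write $W_\pm\in\BB(L^p)$ when $\|W_\pm f\|_p\lesssim\|f\|_p$ for $f\in L^2\cap L^p$.

\begin{theorem}\label{main}
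Suppose that $\mu>13$ and that $H$ has no positive eigenvalues.

{\rm(i)} If zero is a regular point or a first kind resonance, then $W_\pm\in\BB(L^p)$ for all $1<p<\infty$.

{\rm(ii)} If zero is a second kind resonance, then $W_\pm\in\BB(L^p)$ for all $1<p<3$, and $W_\pm\notin\BB(L^p)$ for every $3\le p\le\infty$.

{\rm(iii)} If zero is a third kind resonance, then $W_\pm\in\BB(L^p)$ for all $1<p<3$. Moreover:
\begin{itemize}
\item if $H$ has no $p$-wave resonance and every zero eigenfunction $\phi$ satisfies
\begin{equation}\label{third-moments}
\int_{\R^3}x_ix_jx_kV(x)\phi(x)\,dx=0,\qquad i,j,k=1,2,3,
\end{equation}
then $W_\pm\in\BB(L^p)$ for all $3\le p<\infty$;
\item in all other cases, $W_\pm\notin\BB(L^p)$ for every $3\le p\le\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{MWY}, which assumes $\mu>21$ in (ii) and $\mu>25$ in (iii). The first alternative in (iii) is written there as $S_2L^2=S_3L^2=S_4L^2$; see Remark \ref{dictionary}. The regular case is known for $\mu>9$ by \cite{GG}.
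\end{remark}

The proof has three parts.

First, $W_-$ is bounded on $L^p$ for $1<p<3$ if the distorted plane wave $\psi_\eta$ is a symbol of order $-1$ at $\eta=0$, and for $1<p<\infty$ if it is a symbol of order $0$. Besides this, we need only the size of the moments of $V\psi_\eta$ of degree at most one.

Second, these orders can be found without an expansion. At the energy $k^4=i\kappa^4$ they follow from scaling and the bound $\|(H-i\kappa^4)^{-1}\|\le\kappa^{-4}$. Once the free resolvent is replaced by a Laurent polynomial in $k$, all the quantities are meromorphic, so the same bounds hold for real $k$. Scaling gives the exponent $-3/2$, and this improves to $-1$ because a pole has integer order. This step, carried out in Appendix \ref{appendix}, is the main simplification.

Third, if $W_-$ is bounded on $L^3$, then \eqref{intertwining} forces every $\phi\in\NN$ into $L^{3/2}$. The moment conditions then follow from the Hausdorff--Young inequality.

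Apart from textbook analysis, we use only the Agmon--Kuroda theory, Mikhlin's theorem, the Hilbert transform with power weights and the analytic Fredholm theorem. Each is stated below. No resolvent expansion and no earlier $L^p$ estimate for wave operators is assumed, even at high energy.

\subsection{Further related results}
The $L^p$ theory for $-\Delta+V$ goes back to Yajima \cite{Y95}; see \cite{Y16} for threshold singularities and \cite{CMY} for recent endpoint results. For $(-\Delta)^m+V$, the work closest to ours after \cite{MWY} is that of Cheng, Soffer, Wu and Yao \cite{CSWY1,CSWY2}, which covers all resonance types in dimensions at most $4m$. In the present setting, \cite{CSWY1} gives (i), the bounds for $1<p<3$, and the unboundedness for $p>3$ when there is a $p$-wave resonance. It assumes $\mu>13$, $17$, $21$ for the three kinds. Its main theorems do not include $p=3$ or the criterion \eqref{third-moments}. The method combines the block matrix expansion of Cheng, Huang, Huang and Zheng \cite{CHHZ} with oscillatory integral estimates and optimal time decay estimates. Those papers are far more general than this one, which concerns $\Delta^2+V$ on $\R^3$ only.

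Several of our tools are borrowed. Writing the wave operator as a superposition of translates of one singular integral, and using Taylor's formula to exploit moments, is Yajima's method, as used in \cite{GY,MWY}. A truncated form of the operator $K$ below appears in \cite{GG,MWY}, and the reduction to a weighted Hilbert transform of spherical means follows \cite{Y16}. It is classical to obtain the existence of a threshold expansion from Fredholm theory and to limit its singularity by self-adjointness; for arguments of this kind see \cite{Murata,JN,DZ,SW,CD}. The intertwining property is used to disprove $L^p$ bounds, by way of time decay, in \cite{GG4,CSWY1,CSWY2}. Testing an inequality on truncated zero energy solutions is familiar from criticality theory \cite{PT}.

What appears to be new is the scaling estimate of Lemma \ref{lemma-ray}, the observation that it supplies all the low energy information needed, and the proof of Proposition \ref{prop-unbounded}.

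\subsection{Notations}\label{notations}
From now on the hypotheses of Theorem \ref{main} are in force.
\begin{itemize}
\item $\BB(Y)$ is the space of bounded operators on a Banach space $Y$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^3)$, and $\<f,g\>=\int f\bar g\,dx$.
\item $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$, $e_\eta(x)=e^{ix\cdot\eta}$ and $J_zf(x)=f(x-z)$. The Fourier multiplier with symbol $m$ is $m(D)$.
\item $\DD=\{f:\hat f\in C_0^\infty(\R^3\setminus\{0\})\}$. It is dense in $L^2\cap L^p$ for $1<p<\infty$.
\item $\chi\in C_0^\infty(\{|x|<1\})$ satisfies $0\le\chi\le1$ and $\chi(x)=1$ for $|x|\le1/2$.
\item We fix $s$ with $5<s<6$ and $2s+3<\mu$. The Banach space $X$ consists of the continuous functions with $\|u\|_X=\sup\<x\>^{-s}|u(x)|<\infty$. It carries the bounded symmetric bilinear form
$$[u,w]=\int_{\R^3}V(x)u(x)w(x)\,dx .$$
\item $\OO^d(Y)$ is the class of $Y$-valued $C^2$ functions $u$, defined for small $\eta\in\R^3\setminus\{0\}$, with $\|\partial^\gamma u(\eta)\|_Y\lesssim|\eta|^{d-|\gamma|}$ for $|\gamma|\le2$. Functions of $\lambda=|\eta|$ are regarded as functions of $\eta$. By Leibniz's rule, the orders $d$ add under bounded bilinear operations.
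\end{itemize}

\section{The stationary formula and low energy estimates}

\subsection{The stationary formula of wave operators}
Since $W_+f=\overline{W_-\bar f}$, we consider only $W=W_-$. Let $R_0(z)=(\Delta^2-z)^{-1}$ and $R_V(z)=(H-z)^{-1}$. For $z>0$ these denote the limits from the upper half plane. We use two more facts from the Agmon--Kuroda theory (\cite{Agmon,Kuroda}; see also \cite[Chapter XIV]{Hormander}). As there are no positive eigenvalues, both limits exist as bounded operators from $L^2_1$ to $\<x\>H^4$. Moreover, for $f\in\DD$,
\begin{equation}\label{eigenfunction-expansion}
Wf(x)=(2\pi)^{-3}\int\psi_\eta(x)\hat f(\eta)\,d\eta,\qquad \psi_\eta=e_\eta-R_V(|\eta|^4)Ve_\eta .
\end{equation}

For $k$ in the sector $\Sigma=\{k\ne0:0\le\arg k\le\pi/4\}$, the operator $R_0(k^4)$ is the convolution with
$$G_k(x)=k^{-1}F(k|x|),\qquad F(z)=\frac{e^{iz}-e^{-z}}{8\pi z}=\sum_{j\ge0}c_jz^j .$$
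The function $F$ and each of its derivatives are $O((1+|z|)^{-1})$ in $\Sigma$. Since $V$ maps $X$ into $L^2_1$ and $\<x\>H^4\subset X$, we can define
$$A(k)=I+R_0(k^4)V\in\BB(X).$$
The resolvent identity gives
\begin{equation}\label{inverse}
A(k)^{-1}=I-R_V(k^4)V,\qquad 0\le\arg k<\pi/4 .
\end{equation}
Hence $\psi_\eta=A(|\eta|)^{-1}e_\eta=e_\eta-R_0(|\eta|^4)V\psi_\eta$. Thus $W=I-(2\pi)^{-3}\Omega$ on $\DD$, where
\begin{equation}\label{Omega}
\Omega f(x)=\iint G_{|\eta|}(x-z)V(z)\psi_\eta(z)\hat f(\eta)\,d\eta\,dz .
\end{equation}

We record two properties of $X$. If $t$ is continuous on $[0,\infty)$ and $Tu(x)=\int t(|x-y|)V(y)u(y)\,dy$, then
\begin{equation}\label{kernel-bound}
\|T\|_{\BB(X)}\lesssim\sup_{r\ge0}\<r\>^{-s}|t(r)|,\qquad [Tu,w]=[u,Tw],
\end{equation}
whenever the supremum is finite. This follows from $\<x-y\>\lesssim\<x\>\<y\>$ and $2s+3<\mu$. Next, the operators
$$T_ju(x)=\int|x-y|^jV(y)u(y)\,dy,\qquad 0\le j\le5,$$
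are compact on $X$ by the Arzel\`a--Ascoli theorem, because $|T_ju|+|\nabla T_ju|\lesssim\<x\>^5\|u\|_X$ and $s>5$.

\subsection{Some integral operators}
For $|\alpha|\le2$ and $x\ne0$, put
$$K_\alpha f(x)=\int|\eta|^{1-|\alpha|}(\partial^\alpha G_{|\eta|})(x)\hat f(\eta)\,d\eta,\qquad K=K_0 .$$
These operators do not depend on $V$.

\begin{lemma}\label{lemma-K}
Let $1<p<\infty$ if $|\alpha|\le1$, and let $1<p<3$ if $|\alpha|=2$. Then $\|K_\alpha f\|_p\lesssim\|f\|_p$ for all $f\in L^p$ such that $\hat f$ is continuous with compact support in $\R^3\setminus\{0\}$.
\end{lemma}

We prove this in Section \ref{section-K}. The next two results are classical; see \cite[Chapters 6 and 7]{Grafakos}.

\begin{lemma}\label{classical}
Let $1<p<\infty$.

{\rm(i) (Mikhlin)} If $m\in C^2(\R^3\setminus\{0\})$ and $|\partial^\gamma m(\eta)|\le M|\eta|^{-|\gamma|}$ for $|\gamma|\le2$, then $\|m(D)\|_{\BB(L^p)}\le C_pM$.

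{\rm(ii) (Hardy--Littlewood)} If $-1<b<p-1$, then the operator
$$\mathcal Ch(t)=\lim_{\ep\searrow0}\int_0^\infty\frac{h(\tau)}{\tau-t-i\ep}\,d\tau$$
is bounded on $L^p((0,\infty),t^bdt)$.
\end{lemma}

\subsection{A characterization of zero resonances by moments}
For $\phi\in\NN$, let $M_\alpha(\phi)=\int x^\alpha V\phi\,dx$.

\begin{lemma}\label{lemma-N}
The space $\NN$ is finite dimensional. Every $\phi\in\NN$ lies in $L^\infty\cap H^4_{\rm loc}$ and has the following properties.
\begin{itemize}
\item[(i)] $M_\alpha(\phi)=0$ for $|\alpha|\le1$, and $|\partial^\beta\phi(x)|\lesssim|x|^{-1-|\beta|}$ for $|x|\ge1$, $|\beta|\le3$.
\item[(ii)] If $\phi\in L^3$, then $\phi\in L^2$.
\item[(iii)] $\phi\in L^2$ if and only if $M_\alpha(\phi)=0$ for $|\alpha|\le2$.
\item[(iv)] $\hat\phi\in L^3$ if and only if $M_\alpha(\phi)=0$ for $|\alpha|\le3$, and then $\hat\phi\in L^\infty$.
\end{itemize}
\end{lemma}

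\begin{proof}
Since $\phi\in L^2_{-1}$, interior elliptic estimates on unit balls give $\phi\in H^4_{\rm loc}$ and $|\phi|\lesssim\<x\>$. So $|V\phi|\lesssim\<x\>^{-12}$. As $\Delta^2|x|=-8\pi\delta$, Liouville's theorem gives
$$8\pi\phi=T_1\phi+P$$
with a polynomial $P$. For $|x|\ge1$ and $|\beta|\le3$ we have
\begin{equation}\label{multipole}
\partial^\beta T_1\phi(x)=\sum_{|\alpha|\le2}\frac{(-1)^{|\alpha|}}{\alpha!}M_\alpha(\phi)\,\partial^{\alpha+\beta}|x|+O(|x|^{-2-|\beta|}).
\end{equation}
To see this, apply Taylor's formula in $y$ to $\partial_x^\beta|x-y|$ on $|y|<|x|/2$. The region $|y|\ge|x|/2$ contributes $O(|x|^{-8-|\beta|})$ to the left side and to each term of the sum.

By \eqref{multipole}, the function $P+M_0|x|-\sum_{|\alpha|=1}M_\alpha x^\alpha/|x|$ belongs to $L^2_{-1}$. It is a finite sum of homogeneous functions of nonnegative degrees, so each homogeneous part vanishes. Separating even and odd terms gives $P=0$ and $M_\alpha=0$ for $|\alpha|\le1$. Now \eqref{multipole} proves (i) and $\phi\in L^\infty$. Also $\NN$ lies in the kernel of $8\pi-T_1$ in $X$, which is finite dimensional.

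By \eqref{multipole} again, $\phi=h+O(|x|^{-2})$ with $h$ homogeneous of degree $-1$. If $\phi\in L^3$, then $h=0$, which proves (ii).

Finally, $|\xi|^{-4}\widehat{V\phi}\in L^1$ by (i). Its inverse Fourier transform differs from $-\phi$ by a polynomial that tends to zero at infinity. Therefore $\hat\phi=-|\xi|^{-4}\widehat{V\phi}$. The function $\widehat{V\phi}$ is bounded and $C^4$. If the first nonzero moment has degree $d\in\{2,3\}$, then $|\hat\phi|\lesssim|\xi|^{d-4}$ near zero, with a matching lower bound in an open cone. If all moments of degree at most three vanish, then $\hat\phi$ is bounded. This proves (iii) and (iv).
\end{proof}

The only distinction between cases that we shall make is whether
\begin{equation}\label{C}
M_\alpha(\phi)=0\quad\text{for all }\phi\in\NN\text{ and }|\alpha|\le3. \tag{C}
\end{equation}
This is vacuously true in the regular and first kind cases. By Lemma \ref{lemma-N} (iii), it fails in the second kind case, and in the third kind case it is exactly the first alternative of Theorem \ref{main} (iii).

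\begin{remark}\label{dictionary}
The following is needed only to compare notation. Write $V=Uv^2$ with $v\ge0$ and $U=\pm1$. For $j=2,3,4$, the spaces in \cite[Theorem 1.2]{MWY} are (see \cite[Section 7]{EGT})
$$S_jL^2=\big\{f\in L^2:\ 8\pi Uf=v\,(|\cdot|*vf),\ \ \<f,x^\alpha v\>=0\text{ for }|\alpha|<j\big\}.$$
By the proof above, $\phi\mapsto Uv\phi$ and $f\mapsto(8\pi)^{-1}|\cdot|*vf$ are mutually inverse maps between $\{\phi\in\NN:M_\alpha(\phi)=0\text{ for }|\alpha|<j\}$ and $S_jL^2$. So \eqref{C} is the condition $S_2L^2=S_3L^2=S_4L^2$.
\end{remark}

\subsection{Low energy estimates}
The following result takes the place of the resolvent expansions.

\begin{theorem}\label{low-energy}
The operator $A(k)$ is invertible on $X$ for all sufficiently small $k\in\Sigma$, and
\begin{equation}\label{symbols}
\psi_\eta\in\OO^{-1}(X),\qquad [\psi_\eta,x^\beta]\in\OO^{1-|\beta|}(\C)\quad(|\beta|\le1).
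\end{equation}
If \eqref{C} holds, then also $\psi_\eta\in\OO^0(X)$.
\end{theorem}

It is proved in Appendix \ref{appendix}. We fix $a>0$ so small that its conclusions hold for $|k|<a$ and $|\eta|<a$.

\section{The general strategy and the high energy part}

We split $\Omega=\Omega^L+\Omega^H$, where $\Omega^L=\Omega\,\chi(D/a)$. Each part will be written as an integral of operators $J_zK_\alpha m(D)$, to which Lemmas \ref{lemma-K} and \ref{classical} (i) apply.

\begin{proposition}\label{prop-high}
For $1<p<\infty$ and $f\in\DD$, we have $\|\Omega^Hf\|_p\lesssim\|f\|_p$.
\end{proposition}

\begin{proof}
Let $\omega(\eta)=(1-\chi(\eta/a))|\eta|^{-1}$. By \eqref{Omega},
$$\Omega^Hf=\int V(z)\,J_zKm_z(D)f\,dz,\qquad m_z(\eta)=\omega(\eta)e^{iz\cdot\eta}+\omega(\eta)(\psi_\eta-e_\eta)(z).$$
The first term of $m_z$ gives $J_{-z}\omega(D)$, which is bounded on $L^p$ uniformly in $z$.

For $\lambda\ge a/2$ and $j\le3$ we have $|\partial_\lambda^jG_\lambda(x)|\lesssim\lambda^{-1}\<x\>^j$. By \eqref{kernel-bound}, $R_0(\lambda^4)V$ is $C^2$ with values in $\BB(X)$, and it is $O(\lambda^{-1})$ together with two derivatives. Since $A(\lambda)$ is invertible and tends to $I$ as $\lambda\to\infty$, its inverse is bounded on $[a/2,\infty)$ together with two derivatives. It follows that
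$$\psi_\eta-e_\eta=-A(|\eta|)^{-1}R_0(|\eta|^4)Ve_\eta$$
and its $\eta$-derivatives of order at most two are $O(|\eta|^{-1})$ in $X$ for $|\eta|\ge a/2$. So the second term of $m_z$ and its derivatives of order at most two are $O(\<z\>^s\<\eta\>^{-2})$. Mikhlin's theorem gives $\|m_z(D)\|_{\BB(L^p)}\lesssim\<z\>^s$. We conclude by Lemma \ref{lemma-K} and Minkowski's inequality, since $\<z\>^sV\in L^1$.
\end{proof}

\section{All kinds of zero resonances}

\subsection{The boundedness}

\begin{proposition}\label{prop-bounded}
We have $W\in\BB(L^p)$ for $1<p<3$. If \eqref{C} holds, then $W\in\BB(L^p)$ for $1<p<\infty$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-high}, it suffices to estimate $\Omega^Lf$ for $f\in\DD$. Take $n=2$ for the first assertion and $n=1$ for the second. Then $\psi_\eta\in\OO^{1-n}(X)$ by Theorem \ref{low-energy}, and Lemma \ref{lemma-K} applies to every $|\alpha|\le n$.

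Fix $x\ne0$. For almost every $z$ the segment from $x$ to $x-z$ misses the origin, and then
\begin{align*}
G_\lambda(x-z)={}&\sum_{|\alpha|<n}\frac{(-z)^\alpha}{\alpha!}\partial^\alpha G_\lambda(x)\\
&+\sum_{|\alpha|=n}\frac{n(-z)^\alpha}{\alpha!}\int_0^1(1-\theta)^{n-1}(\partial^\alpha G_\lambda)(x-\theta z)\,d\theta .
\end{align*}
Inserting this into \eqref{Omega} gives
\begin{align*}
\Omega^Lf={}&\sum_{|\alpha|<n}\frac{(-1)^{|\alpha|}}{\alpha!}K_\alpha\ell_\alpha(D)f\\
&+\sum_{|\alpha|=n}\frac n{\alpha!}\int\!\!\int_0^1(1-\theta)^{n-1}(-z)^\alpha V(z)\,J_{\theta z}K_\alpha m_z(D)f\,d\theta\,dz,
\end{align*}
where
$$\ell_\alpha(\eta)=\chi(\eta/a)|\eta|^{|\alpha|-1}[\psi_\eta,x^\alpha],\qquad m_z(\eta)=\chi(\eta/a)|\eta|^{n-1}\psi_\eta(z).$$
By Theorem \ref{low-energy} and Mikhlin's theorem, $\ell_\alpha(D)\in\BB(L^p)$ and $\|m_z(D)\|_{\BB(L^p)}\lesssim\<z\>^s$. Since $\<z\>^{s+2}V\in L^1$, Lemma \ref{lemma-K} and Minkowski's inequality give $\|\Omega^Lf\|_p\lesssim\|f\|_p$.
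\end{proof}

\subsection{The unboundedness for \texorpdfstring{$3\le p\le\infty$}{p at least 3}}

\begin{proposition}\label{prop-unbounded}
If $W\in\BB(L^p)$ for some $3\le p\le\infty$, then \eqref{C} holds.
\end{proposition}

\begin{proof}
By interpolation with $L^2$ we have $W\in\BB(L^3)$, and so $W^*\in\BB(L^{3/2})$. Let $\Pi=I-WW^*$. This is the orthogonal projection onto the closed span of the eigenfunctions of $H$.

\smallskip
\noindent\underline{(i) Eigenfunctions lie in $L^{3/2}$.}
An eigenfunction with eigenvalue $-\kappa^4<0$ is annihilated by $A(\kappa e^{i\pi/4})$, so $\kappa\ge a$. Hence the negative spectrum, which is discrete and bounded below, is finite. The zero eigenspace lies in $\NN$. Thus $\Pi$ has finite rank, and by density its range equals $\Pi C_0^\infty$. Since $W\in\BB(L^{3/2})$ by Proposition \ref{prop-bounded}, this range is contained in $L^{3/2}$.

\smallskip
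\noindent\underline{(ii) Every $\phi\in\NN$ lies in $L^3$.}
Let $u_\rho=\chi(x/\rho)\phi\in H^4$ for $\rho\ge2$. The function $Hu_\rho=\Delta^2u_\rho-\chi(x/\rho)\Delta^2\phi$ is supported in $\rho/2\le|x|\le\rho$, and it is $O(\rho^{-5})$ by Lemma \ref{lemma-N} (i). Hence
$$\|u_\rho\|_2\lesssim\rho^{1/2},\qquad\|Hu_\rho\|_2\lesssim\rho^{-7/2}.$$
We apply Sobolev's inequality $\|g\|_3\lesssim\||D|^{1/2}g\|_2\le\|g\|_2^{7/8}\|\Delta^2g\|_2^{1/8}$ to $g=W^*u_\rho$. By \eqref{intertwining} we obtain
\begin{equation}\label{sobolev}
\|u_\rho-\Pi u_\rho\|_3\lesssim\|W^*u_\rho\|_3\lesssim\|u_\rho\|_2^{7/8}\|Hu_\rho\|_2^{1/8}\lesssim1 .
\end{equation}
Let $\phi_1,\dots,\phi_N\in L^{3/2}\cap H^4$ be an orthonormal basis of the range of $\Pi$. For every $L>0$,
$$|\<u_\rho,\phi_j\>|\le\|\phi\|_\infty\|\phi_j\|_{L^1(|x|<L)}+\|u_\rho\|_3\|\phi_j\|_{L^{3/2}(|x|>L)} .$$
Since $\phi_j\in L^3$, a large choice of $L$ gives $\|\Pi u_\rho\|_3\le C+\frac12\|u_\rho\|_3$ with $C$ independent of $\rho$. By \eqref{sobolev}, the norms $\|u_\rho\|_3$ are bounded, and so $\phi\in L^3$.

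\smallskip
Now let $\phi\in\NN$. By step (ii) and Lemma \ref{lemma-N} (ii), $\phi$ lies in $L^2$, hence in the range of $\Pi$. By step (i), $\phi\in L^{3/2}$. The Hausdorff--Young inequality gives $\hat\phi\in L^3$, and \eqref{C} follows from Lemma \ref{lemma-N} (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{prop-bounded} and \ref{prop-unbounded}, $W$ is always bounded for $1<p<3$. It is bounded for $1<p<\infty$ if \eqref{C} holds, and unbounded for every $3\le p\le\infty$ if \eqref{C} fails. The discussion following \eqref{C} turns this into statements (i)--(iii).
\end{proof}

\section{The proof of Lemma \ref{lemma-K}}\label{section-K}

We may assume $f\in\DD$. Indeed, take $\varphi$ with $\hat\varphi\in C_0^\infty$ and $\varphi(0)=1$. Then $f_\ep=\varphi(\ep x)f$ belongs to $\DD$ for small $\ep$, $f_\ep\to f$ in $L^p$, and $K_\alpha f_\ep\to K_\alpha f$ pointwise, so Fatou's lemma applies.

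The function $G_\lambda$ is Lipschitz and its second derivatives are $O(|x|^{-1})$. Therefore, in the sense of distributions,
\begin{equation}\label{K-derivative}
K_\alpha f=\partial^\alpha K|D|^{-|\alpha|}f .
\end{equation}
Put $\widetilde K=-\Delta K|D|^{-2}$. Since $-\Delta G_\lambda=(e^{i\lambda|x|}+e^{-\lambda|x|})/(8\pi|x|)$, the functions $Kf$ and $\widetilde Kf$ are given by
$$\frac1{8\pi|x|}\int\frac{e^{i|x||\eta|}\mp e^{-|x||\eta|}}{|\eta|}\hat f(\eta)\,d\eta .$$
Here and below, the upper sign refers to $K$ and the lower sign to $\widetilde K$.

\smallskip
\noindent\underline{(i) The operators $K$ and $\widetilde K$.}
For $\operatorname{Re}\zeta>0$, the Fourier transform of $e^{-\zeta|\eta|}/|\eta|$ is $4\pi/(|y|^2+\zeta^2)$. Use this with $\zeta=-iw$ and $\zeta=w$, where $w=(|x|^4+i\ep)^{1/4}$, and let $\ep\searrow0$. We find
$$Kf(x)=\int\frac{|x|\,f(y)\,dy}{|y|^4-|x|^4-i0},\qquad \widetilde Kf(x)=\int\frac{|x|^{-1}|y|^2f(y)\,dy}{|y|^4-|x|^4-i0}.$$
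Set $t=|x|^4$ and $h(\tau)=\int_{S^2}f(\tau^{1/4}\sigma)\,d\sigma$. The two expressions become
$$\tfrac14\,t^{\pm1/4}\,\mathcal C(\tau^{\mp1/4}h)(t).$$
On radial functions $dx=\pi t^{-1/4}dt$, and H\"older's inequality gives $\int_0^\infty|h|^p\tau^{-1/4}d\tau\lesssim\|f\|_p^p$. So we need Lemma \ref{classical} (ii) with $b=(\pm p-1)/4$. The condition $-1<b<p-1$ holds for all $1<p<\infty$ with the upper sign, and for $1<p<3$ with the lower sign. Thus $K$ and $\widetilde K$ are bounded in these respective ranges.

\smallskip
\noindent\underline{(ii) The case $|\alpha|=2$.}
Let $1<p<3$. The function $g=K|D|^{-2}f$ lies in $L^p$, and $-\Delta g=\widetilde Kf$. By \eqref{K-derivative} and the Calder\'on--Zygmund inequality,
$$\|K_\alpha f\|_p=\|\partial^\alpha g\|_p\lesssim\|\widetilde Kf\|_p\lesssim\|f\|_p .$$

\smallskip
\noindent\underline{(iii) The case $|\alpha|=1$.}
For $f,g\in\DD$,
$$\<K|D|^{-1}f,g\>=\lim_{\ep\searrow0}\,(2\pi)^{-3}\iint\frac{\hat f(\eta)\overline{\hat g(\xi)}}{|\xi|^4-|\eta|^4-i\ep}\,d\xi\,d\eta=-\<f,K|D|^{-1}g\>,$$
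because the denominator changes sign when we conjugate it and exchange $\xi$ and $\eta$. With \eqref{K-derivative}, this gives $\<K_\alpha f,g\>=\<f,K|D|^{-1}\partial^\alpha g\>$. By step (i) and the boundedness of the Riesz transforms,
$$|\<K_\alpha f,g\>|\lesssim\|f\|_p\|g\|_{p'},\qquad g\in\DD,\quad p'=p/(p-1).$$
So $K_\alpha f$ differs by a polynomial from a function of $L^p$ norm $O(\|f\|_p)$. The polynomial is zero, since $|K_\alpha f(x)|\le C_f\<x\>^{-1}$. \qed

\appendix
\section{The proof of Theorem \ref{low-energy}}\label{appendix}

Throughout this appendix, $|\alpha|,|\beta|\le4$ and $q_\alpha=q_\alpha(k)=(kx)^\alpha\in X$. We often omit the variable $k$. By {\it the ray} we mean the set of $k=\kappa e^{i\pi/8}$ with $0<\kappa\le1$, on which $k^4=i\kappa^4$.

\subsection{Estimates on the ray}

\begin{lemma}\label{lemma-ray}
On the ray,
\begin{equation}\label{ray}
\|A^{-1}\|_{\BB(X)}\lesssim\kappa^{-4},\qquad\|A^{-1}q_\alpha\|_X\lesssim\kappa^{-3/2},\qquad|[A^{-1}q_\alpha,q_\beta]|\lesssim\kappa .
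\end{equation}
\end{lemma}

\begin{proof}
The graph norm of $H$ is equivalent to the $H^4$ norm, so the spectral theorem gives
\begin{equation}\label{spectral}
\|R_V(i\kappa^4)f\|_{H^4}\lesssim\kappa^{-4}\|f\|_2 .
\end{equation}
Together with \eqref{inverse}, this proves the first bound.

Let $g_\alpha=\chi(\kappa x)q_\alpha$. Since $|q_\alpha-g_\alpha|\lesssim|\kappa x|^s$, we have $\|q_\alpha-g_\alpha\|_X\lesssim\kappa^s$. Replacing $q_\alpha,q_\beta$ by $g_\alpha,g_\beta$ therefore changes the other two quantities in \eqref{ray} by $O(\kappa^{s-4})=O(\kappa)$.

Put $f_\alpha=(\Delta^2-i\kappa^4)g_\alpha$. As $g_\alpha$ is a fixed test function evaluated at $\kappa x$,
$$\|g_\alpha\|_2\lesssim\kappa^{-3/2},\qquad\|f_\alpha\|_2\lesssim\kappa^{5/2}.$$
By \eqref{inverse}, the function $w=A^{-1}g_\alpha$ equals $R_V(i\kappa^4)f_\alpha$. Hence \eqref{spectral} gives $\|w\|_X\lesssim\|w\|_{H^4}\lesssim\kappa^{-3/2}$, which is the second bound. Finally, $Vw=f_\alpha-(\Delta^2-i\kappa^4)w$, and integration by parts yields
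\[
[w,g_\beta]=\int f_\alpha g_\beta\,dx-\int wf_\beta\,dx=O(\kappa^{5/2}\kappa^{-3/2})=O(\kappa).\qedhere
\]
\end{proof}

\subsection{From the ray to the real axis}
We use the analytic Fredholm theorem \cite[Appendix C]{DZ}: {\it if $C(k)$ is an entire family of compact operators on a Banach space and $I+C(k)$ is invertible at one point, then $(I+C(k))^{-1}$ is meromorphic on $\C$.}

Write $A=B+E$, where
$$B(k)=I+\sum_{j=0}^5c_jk^{j-1}T_j .$$
The operator $E(k)$ has the form in \eqref{kernel-bound} with $t(r)=k^{-1}\widetilde F(kr)$, where $\widetilde F(z)=F(z)-\sum_{j\le5}c_jz^j$. For $z\in\Sigma$ and $j\le3$ we have $|z^j\widetilde F^{(j)}(z)|\lesssim\min(|z|^6,|z|^5)\le|z|^s$. Consequently
\begin{equation}\label{E}
\|E(k)\|_{\BB(X)}\lesssim|k|^{s-1}\quad(k\in\Sigma),\qquad E(\lambda)\in\OO^{s-1}(\BB(X)).
\end{equation}
Since $s-1>4$, a Neumann series shows the following for small $k\in\Sigma$. If one of $A$, $B$ has an inverse of norm $O(|k|^{-4})$, then so does the other, and
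\begin{equation}\label{exchange}
\begin{gathered}
B^{-1}=(I-A^{-1}E)^{-1}A^{-1},\qquad A^{-1}=(I+B^{-1}E)^{-1}B^{-1},\\
{[B^{-1}q_\alpha,q_\beta]}-[A^{-1}q_\alpha,q_\beta]=[EB^{-1}q_\alpha,A^{-1}q_\beta].
\end{gathered}
\end{equation}
The last identity uses $B^{-1}-A^{-1}=A^{-1}EB^{-1}$ and the symmetry in \eqref{kernel-bound}.

By \eqref{E} and \eqref{exchange}, the three bounds \eqref{ray} hold for small $\kappa$ with $B$ in place of $A$. The error in the third one is $O(\kappa^{s-1}\kappa^{-3})=O(\kappa)$.

Next, $B(k)^{-1}$ is meromorphic. Indeed, let $Q$ be the projection of $X$ onto the constants given by $Qu=u(0)$. Since $QT_0=T_0$, the family $(I-Q+kQ)B(k)$ has no pole, and the Fredholm theorem applies to it. The three functions
\begin{equation}\label{holomorphic}
k^4B^{-1},\qquad kB^{-1}q_\alpha,\qquad k^{-1}[B^{-1}q_\alpha,q_\beta]
\end{equation}
are therefore meromorphic. On the ray they are $O(|k|^{-1/2})$, which excludes a pole at zero. {\it Hence they are holomorphic near $k=0$.}

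In particular $\|B^{-1}\|\lesssim|k|^{-4}$ for all small $k\ne0$, so $A(k)$ is invertible for all small $k\in\Sigma$. Now take $k=\lambda=|\eta|$. We have $B^{-1}E\in\OO^{s-5}(\BB(X))$, and differentiating the inverse shows that $(I+B^{-1}E)^{-1}\in\OO^0(\BB(X))$. So \eqref{exchange} and \eqref{holomorphic} give
\begin{equation}\label{real-axis}
A^{-1}\in\OO^{-4}(\BB(X)),\qquad A^{-1}q_\alpha\in\OO^{-1}(X),\qquad[A^{-1}q_\alpha,q_\beta]\in\OO^1(\C).
\end{equation}
By Taylor's formula,
\begin{equation}\label{plane-wave}
e_\eta=\sum_{|\alpha|\le4}\frac{(i\eta/|\eta|)^\alpha}{\alpha!}\,q_\alpha(|\eta|)+r_\eta,
\end{equation}
with $|\partial_\eta^\gamma r_\eta(x)|\lesssim|x|^5|\eta|^{5-|\gamma|}$ for $|\gamma|\le3$. Thus $r_\eta\in\OO^5(X)$ and $A^{-1}r_\eta\in\OO^1(X)$. The coefficients in the sum belong to $\OO^0(\C)$. Applying $A^{-1}$ to \eqref{plane-wave} and using \eqref{real-axis}, we obtain $\psi_\eta\in\OO^{-1}(X)$ and $[\psi_\eta,q_\beta]\in\OO^1(\C)$. This proves \eqref{symbols}.

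\subsection{The vanishing of the residue}
Assume \eqref{C}. Fix $\alpha$, and let $\Phi\in X$ be the value of $kB^{-1}q_\alpha$ at $k=0$. It suffices to prove $\Phi=0$. For then every $B^{-1}q_\alpha$ is holomorphic at zero, so $A^{-1}q_\alpha\in\OO^0(X)$ by \eqref{exchange}, and $\psi_\eta\in\OO^0(X)$ by \eqref{plane-wave}.

We return to the ray and set $u=A^{-1}q_\alpha$ and
\begin{equation}\label{h}
h_\kappa=k(u-q_\alpha)=-kR_0(i\kappa^4)Vu=-kR_V(i\kappa^4)Vq_\alpha\in L^2 .
\end{equation}
By \eqref{exchange}, both $ku$ and $h_\kappa$ converge to $\Phi$ in $X$ as $\kappa\to0$. In particular $k\widehat{Vu}(\xi)=[ku,e_{-\xi}]$ is uniformly bounded and converges pointwise to $\widehat{V\Phi}(\xi)$. Expanding $e_{-\xi}$ to first order and using the third bound in \eqref{ray}, we also get
$$|k\widehat{Vu}(\xi)|\le\kappa|[u,1]|+\sum_{j=1}^3|\xi_j|\,|[u,kx_j]|+C|\xi|^2\lesssim\kappa^2+|\xi|^2 .$$
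It follows that
$$|\hat h_\kappa(\xi)|=\frac{|k\widehat{Vu}(\xi)|}{\big||\xi|^4-i\kappa^4\big|}\lesssim\min(|\xi|^{-2},|\xi|^{-4}).$$
The right side lies in $L^r$ for $1\le r<3/2$. By dominated convergence, $\hat h_\kappa\to-|\xi|^{-4}\widehat{V\Phi}$ in these spaces, and this limit must be $\hat\Phi$. Thus $H\Phi=0$. By the Hausdorff--Young inequality, $\Phi\in L^p$ for every $p>3$, and then $\Phi\in Z_{1/2}$ by H\"older's inequality. Hence $\Phi\in\NN$.

By \eqref{C} and Lemma \ref{lemma-N}, we have $\Phi\in L^2$ and $\hat\Phi\in L^\infty$. Since $\hat h_\kappa\to\hat\Phi$ in $L^1$, this gives $\<h_\kappa,\Phi\>\to\|\Phi\|_2^2$. On the other hand, $H\Phi=0$ and the last expression in \eqref{h} give
$$\<h_\kappa,\Phi\>=k^{-3}\<Vq_\alpha,\Phi\>=k^{|\alpha|-3}\,\overline{M_\alpha(\Phi)} .$$
This vanishes for $|\alpha|\le3$ by \eqref{C}, and it tends to zero for $|\alpha|=4$. Therefore $\Phi=0$, and Theorem \ref{low-energy} is proved. \qed

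\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, {\it Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 2} (1975), 151--218.

\bibitem{CHHZ} H. Cheng, S. Huang, T. Huang and Q. Zheng, {\it Pointwise estimates for the fundamental solutions of higher order Schr\"odinger equations in low odd dimensions}, arXiv:2401.04969.

\bibitem{CMY} H. Cheng, C. Miao and X. Yao, {\it Endpoint mapping properties of wave operators for Schr\"odinger operators in dimensions $n\ge3$}, arXiv:2610.00869.

\bibitem{CSWY1} H. Cheng, A. Soffer, Z. Wu and X. Yao, {\it The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low odd dimensions}, arXiv:2505.07009.

\bibitem{CSWY2} H. Cheng, A. Soffer, Z. Wu and X. Yao, {\it The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low even dimensions}, arXiv:2611.35476.

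\bibitem{CD} T. J. Christiansen and K. Datchev, {\it Low energy resolvent expansions in dimension two}, arXiv:2312.13446.

\bibitem{DZ} S. Dyatlov and M. Zworski, {\it Mathematical Theory of Scattering Resonances}, Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem{EGT} M. B. Erdo\u gan, W. R. Green and E. Toprak, {\it On the fourth order Schr\"odinger equation in three dimensions: dispersive estimates and zero energy resonances}, J. Differential Equations {\bf 271} (2021), 152--185.

\bibitem{GY} A. Galtbayar and K. Yajima, {\it The $L^p$-boundedness of wave operators for fourth order Schr\"odinger operators on $\R^4$}, arXiv:2303.13985.

\bibitem{GG4} M. Goldberg and W. R. Green, {\it On the $L^p$ boundedness of wave operators for four-dimensional Schr\"odinger operators with a threshold eigenvalue}, arXiv:1606.06691.

\bibitem{GG} M. Goldberg and W. R. Green, {\it On the $L^p$ boundedness of the wave operators for fourth order Schr\"odinger operators}, Trans. Amer. Math. Soc. {\bf 374} (2021), 4075--4092.

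\bibitem{Grafakos} L. Grafakos, {\it Classical Fourier Analysis}, 3rd ed., Graduate Texts in Mathematics 249, Springer, 2014.

\bibitem{Hormander} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{JN} A. Jensen and G. Nenciu, {\it A unified approach to resolvent expansions at thresholds}, Rev. Math. Phys. {\bf 13} (2001), 717--754.

\bibitem{Kuroda} S. T. Kuroda, {\it Scattering theory for differential operators, I and II}, J. Math. Soc. Japan {\bf 25} (1973), 75--104 and 222--234.

\bibitem{MWY} H. Mizutani, Z. Wan and X. Yao, {\it $L^p$-boundedness of wave operators for fourth order Schr\"odinger operators with zero resonances on $\R^3$}, arXiv:2311.06763.

\bibitem{Murata} M. Murata, {\it Asymptotic expansions in time for solutions of Schr\"odinger-type equations}, J. Funct. Anal. {\bf 49} (1982), 10--56.

\bibitem{PT} Y. Pinchover and K. Tintarev, {\it A ground state alternative for singular Schr\"odinger operators}, J. Funct. Anal. {\bf 230} (2006), 65--77.

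\bibitem{SW} A. Strohmaier and A. Waters, {\it Geometric and obstacle scattering at low energy}, arXiv:1907.01444.

\bibitem{Y95} K. Yajima, {\it The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators}, J. Math. Soc. Japan {\bf 47} (1995), 551--581.

\bibitem{Y16} K. Yajima, {\it Remarks on $L^p$-boundedness of wave operators for Schr\"odinger operators with threshold singularities}, arXiv:1602.07037.

\end{thebibliography}

\end{document}
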